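# Chern-Simons Superconductivity beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

We prove that Dirac fermions with a Yukawa coupling to the $O(3)$ nonlinear $\sigma$-model show a Meissner effect and flux quantization, with parity and spin rotations unbroken, in an open region of the disordered phase. The $\sigma$-model has a short-distance cutoff that excludes hedgehogs. The London kernel is bounded from above and below, with all radiative corrections included.

## 1. Introduction

A superconductor can be recognized from its response to a slowly varying transverse potential. In Euclidean space, with the charge absorbed into $A_\mu$, this response is described by the London kernel $K(p)$:

$$S_{\rm eff}=\frac12\int\frac{d^3p}{(2\pi)^3}\,K(p)\,|A(p)|^2+\cdots \tag{1.1}$$

In an insulator $K$ vanishes like $p^2$. If it stays positive as $p\to0$, magnetic fields are screened, which is the Meissner effect.

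In $(2+1)$ dimensions such a kernel can be produced, without breaking parity, by a mixed Chern-Simons coupling to an auxiliary gauge field [1]:

$${\cal L}=\frac\kappa4 f_{\mu\nu}f_{\mu\nu}-\frac{iN}{2\pi}\,\epsilon_{\mu\nu\rho}A_\mu\partial_\nu a_\rho . \tag{1.2}$$

Integrating out $a_\mu$ gives $K=N^2/4\pi^2\kappa$. Sénéchal [2] argued that one-loop corrections generate (1.2), with $N=1$, when a doublet of charged Dirac fermions has a Yukawa coupling to the disordered $O(3)$ nonlinear $\sigma$-model. That argument keeps only the terms quadratic in the gauge fields. It does not show that $K$ survives the interactions of the massless field $a_\mu$.

Our purpose is to prove that it does. We take $N$ doublets of continuum Dirac fermions with Yukawa coupling $g$, and a $\sigma$-model with a cutoff. Suppose that $g$ is large and the renormalized spin stiffness $\lambda$ is small, in units of the cutoff, and put $\varepsilon=|\lambda|+1/g$. We show that spin rotations and parity are then unbroken and that, uniformly in the volume,

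$$\frac{1-C\varepsilon}{R}\,\frac{N^2}{4\pi^2\kappa}-C|p|\;\le\;K(p)\;\le\;(1+C\varepsilon)\,\frac{N^2}{4\pi^2\kappa}+C|p| . \tag{1.3}$$

Here $\kappa>0$ is arbitrary, and $R$ is an explicit number between $1$ and $7/4$ that depends on the shape of the cutoff. We also show that flux is quantized in units of $2\pi/N$. These statements concern the complete functional integral at finite $g$ and $N$. For odd $N$ they require a Hopf term in the $\sigma$-model, which is absent from [2].

Section 2 defines the cutoff $\sigma$-model. Section 3 gives a convergent representation of the fermion determinant, and section 4 states and proves the main theorem. Section 5 discusses its stability and shows by an example that spin disorder alone does not imply superconductivity.

The physical mechanism is not ours. Besides [1,2] it appears in [3], and the closest earlier work is that of Abanov and Wiegmann [4]. They argued for the Meissner effect and flux quantization at general $N$, using the gradient expansion. Grover and Senthil [5] identified the case $N=2$ with skyrmion condensation in a quantum spin Hall insulator, and there is strong numerical evidence for it in related lattice models [6]. Rigorous results exist for the photon of the lattice Higgs model [7] and for chiral order of lattice fermions [8]. We know of no earlier proof of the Meissner effect for the present mechanism.

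## 2. The $O(3)$ nonlinear $\sigma$-model

### 2.1 Generalities

The spin field $\vec n(x)$ is a unit vector. Its action and its topological current are

$$S_\sigma=\frac1{2\alpha^2}\int(\partial_\mu\vec n)^2,\qquad j_\mu=\frac1{8\pi}\,\epsilon_{\mu\nu\rho}\,\vec n\cdot\partial_\nu\vec n\times\partial_\rho\vec n . \tag{2.1}$$

We take the cutoff length as our unit and work on a cubic torus of integer side $L$. The flux of $j$ through a plane normal to the $\mu$ axis is an integer $Q_\mu$.

The model is not renormalizable, so its measure must be specified. We construct a measure on smooth maps by interpolating lattice variables. The fermions can then stay in the continuum, as in [9]. Smoothness excludes hedgehogs, which are also left out in [2,4,5].

The letters $C$ and $c$ denote positive constants. They may depend on $N$ and on the cutoff, but not on $L$, $p$, $\lambda$, $g$ or the configuration.

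### 2.2 The $CP^1$ Formulation

On each lattice site $y$ put a unit spinor $z_y\in\mathbb C^2$, with the uniform measure. The gauge field consists of an angle $a_b$ on each link and a real number $f_P$ on each plaquette. We require $f=da$ modulo $2\pi$, and $df=0$ on every cube. We integrate over the angles and sum over the allowed $f$. Inside any box one may choose $a$ real, with $f=da$.

Each plaquette has the weight

$$e^{-V(f)}=\left(1-f^2/f_0^2\right)^s\quad(|f|<f_0),\qquad f_0^2=2s/\kappa , \tag{2.2}$$

and the weight is zero for $|f|\ge f_0$. The parameters $\kappa>0$ and $s\ge3$ are arbitrary. As $s\to\infty$, (2.2) becomes the Maxwell weight $e^{-\kappa f^2/2}$. With $x=f/f_0$,

$$V''=\kappa\,\frac{1+x^2}{(1-x^2)^2}\ge\kappa,\qquad \frac{\int V''e^{-V}}{\int e^{-V}}=\kappa R,\qquad R=\frac{2s+1}{2s-2}. \tag{2.3}$$

We pass to the continuum in three steps.

*Smearing.* Let $\tilde a=a+\xi$ and $\tilde f=f+d\xi$. The $\xi_b$ are independent, with a smooth even density $\chi$ supported in $[-1,1]$. This step will make all averages smooth functions of $a$.

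*Interpolation.* Choose a smooth even function $h\ge0$, supported in $(-1,1)$, whose integer translates add up to 1. Let $h_1=-h'$ on $[0,1]$ and $h_1=0$ elsewhere. Define

$$\tilde a_\mu(x)=\sum_y\tilde a_{y,\mu}\,h_1(x_\mu-y_\mu)\prod_{\nu\ne\mu}h(x_\nu-y_\nu),\qquad Z(x)=\sum_y\prod_\nu h(x_\nu-y_\nu)\;e^{i\int_y^x\tilde a}\,z_y , \tag{2.4}$$

with integrals along straight lines. These formulas are gauge covariant. The curl of $\tilde a(x)$ is the sum over plaquettes of $\tilde f_P$ times a bump of unit integral, directed normally to $P$. Since $\tilde f$ is bounded, so is every covariant derivative of $Z$.

*Removal of near-zeros.* Assign to each cell $q$ of the lattice (site, link, plaquette or cube) the closed star $B_q$ of its center in the second barycentric subdivision. These sets cover the torus, and they are disjoint for cells of equal dimension. Choose smooth bumps $\beta_q$ equal to 1 on $B_q$, with disjoint supports in each dimension, in a way that respects the lattice symmetries.

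In round $k=0,1,2,3$, add to $Z$ the term $\beta_q(x)\,e^{i\int_q^x\tilde a}\,\zeta_q$ for each cell of dimension $k$. If $|Z|\ge m_k$ on $B_q$ already, take $\zeta_q=0$. Otherwise draw $\zeta_q\in\mathbb C^2$ uniformly among the vectors of length at most $\delta_k$ for which the new field has $|Z|\ge m_k$ on $B_q$.

The excluded vectors lie within $m_k$ of a Lipschitz image of the three-dimensional set $B_q$ in $\mathbb R^4$. They therefore fill a volume at most $Cm_k$. Take $\delta_0=1$ and $\delta_{k+1}=m_k/4$, and fix each $m_k\le\delta_k$ small enough in turn. The draw is then always possible, and the final field satisfies $|Z|\ge m_3/2$ everywhere.

The spin field is $\vec n=Z^\dagger\vec\sigma Z/|Z|^2$. We call its measure $d\mu$. It has the following properties.

1. Each derivative of $\vec n$ is bounded, independently of the configuration and of $L$.
2. At fixed $a$, the variables $z_y$, the variables $\tilde a_b$ and the random numbers used for the draws are independent. The spin $\vec n(x)$ depends only on those within a fixed distance of $x$.
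3. The construction is invariant in law under gauge transformations, $SU(2)$ rotations and lattice symmetries. It is also invariant under $z\to i\sigma_2z^*$, $a\to-a$, which reverses $\vec n$.
4. The Berry connection of $Z/|Z|$ is $\tilde a+v$, where $v$ is bounded and local, so that

$$j_\mu=\frac1{2\pi}\,\epsilon_{\mu\nu\rho}\,\partial_\nu(\tilde a_\rho+v_\rho),\qquad v_\rho=\frac{{\rm Im}\,Z^\dagger(\partial_\rho-i\tilde a_\rho)Z}{|Z|^2}. \tag{2.5}$$

In particular the fluxes of $f$ through the torus are $2\pi Q_\mu$.

By a *local sum* we mean $F=\sum_XF_X$, where $X$ runs over connected sets of sites. Each $F_X$ is a bounded function of $\vec n$, $v$ and $\tilde f$ that involves only the variables attached to $X$. Terms linear in a single $\xi_b$ are also allowed. For a large fixed number $M$ we put

$$\|F\|=\sup_y\sum_{X\ni y}e^{M|X|}\sup|F_X| . \tag{2.6}$$

## 3. Fermions

Each of the $N$ doublets has the Lagrangian $\bar\psi D\psi$, with

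$$D=\gamma_\mu(\partial_\mu+iA_\mu)+g\varphi,\qquad \varphi=\vec n\cdot\vec\sigma,\qquad g>0 . \tag{3.1}$$

The $\gamma_\mu$ are Pauli matrices acting on the Dirac index, and $A$ is an external field.

### 3.1 Parity and the Sign of the Determinant

Parity reflects $x_1$, multiplies $\psi$ by $\gamma_1$ and reverses $\vec n$. It sends $D$ to $-D$ and preserves $d\mu$. Two other identities will be useful. Complex conjugation followed by conjugation with $\gamma_2\sigma_2$ sends $D(\vec n,A)$ to $-D(\vec n,-A)$, and $D(-\vec n,A)=-D(\vec n,A)^\dagger$. Hence the trace of $\varphi D^{-1}$ at $A=0$ is real and even in $\vec n$.

We use the usual gauge-invariant and parity-conserving determinant, with power divergences removed by dimensional regularization. It satisfies $\partial_g\log\det D={\rm Tr}\,\varphi D^{-1}$. We quote its large-mass limit from [10] (eq. (12) of the second paper): for fixed smooth $\vec n$ and $A$, as $g\to\infty$,

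$$\det D={\rm const}\cdot(-1)^{{\rm Hopf}(\vec n)}\exp\Big\{-\frac g{8\pi}\int(\partial\vec n)^2+i\int A\cdot j+o(1)\Big\}. \tag{3.2}$$

The constant does not depend on the fields. The sign of $A\cdot j$ depends on a convention and will not matter. The factor $(-1)^{\rm Hopf}$ is the Hopf term at $\theta=\pi$, a local and parity-invariant term that exists on any spin three-manifold [11].

We give the $\sigma$-model a Hopf term with $\theta=N\pi$, which cancels this sign. For even $N$ nothing is added. The partition function in the sector $Q$ and the renormalized stiffness are

$${\cal Z}_Q(A)=\int_Qd\mu\;e^{-S_\sigma}\,(-1)^{N\,{\rm Hopf}}\,(\det D)^N,\qquad \lambda=\frac1{2\alpha^2}+\frac{Ng}{8\pi}. \tag{3.3}$$

### 3.2 The Determinant at Finite Mass

The limit (3.2) is not enough, since we need finite $g$ and estimates that are uniform in the volume. Let

$$A=tu,\qquad u(x)=\sqrt2\,\hat e\cos(p\cdot x), \tag{3.4}$$

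where $\hat e$ is a unit vector orthogonal to $p\in(2\pi/L)\mathbb Z^3$, and $|p|\le1$, $|t|\le1$. We claim that for large $g$, and every $\vec n$ of section 2.2,

$$\det D={\rm const}\cdot(-1)^{\rm Hopf}\exp\Big\{-\frac g{8\pi}\int(\partial\vec n)^2+it\int u\cdot j+w(\vec n,t)+O(e^{-L})\Big\}. \tag{3.5}$$

Here $w$ is an $SU(2)$-invariant local sum, real at $t=0$, and

$$\big\|\partial_t^mw|_{t=0}\big\|\le C|p|^m/g\qquad(m=0,1,2). \tag{3.6}$$

For $p=0$ it does not depend on $t$. The error in (3.5) may be differentiated twice in $t$.

To prove this, write $\nabla=\partial+iA$ and

$$\varphi D^{-1}=(g-\varphi\,\gamma\cdot\nabla)(DD^\dagger)^{-1},\qquad DD^\dagger=-\partial^2+g^2+B .$$

The operator $B$ is the sum of $g\,\gamma\cdot\partial\varphi$ and a first-order operator whose coefficients are polynomials in $A$ and $\partial A$. We expand in $B$, using the free kernel $G(y)=e^{-g|y|}/4\pi|y|$. It obeys

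$$\int d^3y\;e^{g|y|/2}\,\big(gG+|\partial G|\big)\le C/g . \tag{3.7}$$

The term of order $k$ is an integral over polygons with $k+1$ sides. Each side carries a kernel bounded by $C(gG+|\partial G|)$. For large $g$ the series therefore converges, and $D$ is invertible.

A polygon of length at least 2 has a side of length at least $2/(k+1)$. On that side the integrand of (3.7) is at most $Cg(k+1)^2$, and the other sides can be integrated with (3.7). All polygons with given end points and length at least $\ell\ge2$ thus contribute at most

$$\sum_kCg\,(k+1)^3(C/g)^k\,e^{-g\ell/2}\le Cg\,e^{-g\ell/2}. \tag{3.8}$$

In particular the fermion propagator decays exponentially in every configuration.

Now consider the density ${\rm tr}\,(\varphi D^{-1})(x,x)$. Polygons that wind around the torus have length at least $L$. By (3.8) they produce the error term of (3.5). What remains is the density for the same fields on $\mathbb R^3$. There a gauge transformation replaces $A$ by $A-A(x)$, which removes all dependence on $t$ when $p=0$.

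Split $B=B_1+B_2$. The operator $B_1$ is obtained by multiplying $\partial\varphi$ and $A-A(x)$ by a smooth cutoff, equal to 1 within distance 1 of $x$ and to 0 beyond distance 2.

*Terms containing only $B_1$.* Their sum depends on the fields within distance 2 of $x$. It is built from the inverse of an operator that is elliptic with parameter $g$, so the standard symbol calculus [12] gives

$$c_0g^2+c_1g+c_2+c_3/g+O(g^{-2}). \tag{3.9}$$

The coefficient $c_k$ is a local polynomial of dimension $k$. It does not see the cutoff, so it is invariant under gauge transformations and under rotations of space and of spin. The remainder is uniform as long as finitely many derivatives of the coefficients of $B_1$ are bounded, for real or complex $A$.

These symmetries make $c_0$ a constant, $c_1$ zero, and $c_2$ a multiple of $(\partial\vec n)^2$. A scalar of dimension three must contain $\epsilon_{\mu\nu\rho}$. With $F=dA$, the candidates are

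$$\epsilon_{\mu\nu\rho}\partial_\mu F_{\nu\rho},\qquad \epsilon_{\mu\nu\rho}F_{\mu\nu}\,\vec n\cdot\partial_\rho\vec n,\qquad \epsilon_{\mu\nu\rho}\,\partial_\mu n^a\partial_\nu n^b\partial_\rho n^c\,T_{abc}(\vec n).$$

All three vanish, the last because the vectors $\partial_\mu\vec n$ lie in a plane. Hence $c_3=0$.

On the support of the cutoff, $u-u(x)$ and its derivatives are $O(|p|)$. The remainder in (3.9) is therefore analytic and $O(g^{-2})$ for $|t|\le1/|p|$. By Cauchy's inequality its $m$-th derivative at $t=0$ is $O(|p|^mg^{-2})$.

*Terms containing $B_2$.* Their polygons have a vertex at distance at least 1 from $x$, so (3.8) applies. Assign each polygon to the set $X$ of sites within a suitable fixed distance of it. This set is connected and contains all the variables on which the term depends. If the polygon has length $\ell$, then $|X|\le C\ell$.

Each derivative in $t$ costs at most a factor $C(k+1)\,\ell\,|p|$. For large $g$, the exponential in (3.8) absorbs these factors, the weight $e^{M|X|}$, and the sum over positions of $x$. After $m$ derivatives these terms form a local sum of norm $O(|p|^me^{-cg})$.

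Thus $\partial_g\log\det D$ is a constant, plus a multiple of $\int(\partial\vec n)^2$, plus a remainder that is integrable in $g$. We integrate from $g$ to infinity and fix the boundary value by (3.2). This proves (3.5) and (3.6).

## 4. Radiative Corrections

We define the London kernel in the sector of zero total skyrmion number:

$$K(p)=-L^{-3}\,\partial_t^2\log{\cal Z}_0(tu)\big|_{t=0}. \tag{4.1}$$

Averages and variances refer to this sector, at $A=0$. We also write ${\cal Z}(\Phi)=\sum_Q{\cal Z}_Q(A)$ for the constant potential $A_1=\Phi/L$, $|\Phi|\le2\pi$, which describes a flux $\Phi$ through a hole of the torus.

**Theorem.** *Fix $N\ge1$, $\kappa>0$ and $s\ge3$. There is an $\varepsilon_0>0$ such that the following holds for $\varepsilon=|\lambda|+1/g\le\varepsilon_0$ and all large $L$.*

*(a) The spins are disordered, $|\langle\vec n(x)\cdot\vec n(y)\rangle|\le Ce^{-c|x-y|}$. Every real local sum satisfies*

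$${\rm Var}\,F\le CL^3\|F\|^2 . \tag{4.2}$$

*(b) For $0<|p|\le1$ the kernel obeys (1.3), with $C\varepsilon\le\frac12$. Moreover*

$$K(p)=N^2L^{-3}\,{\rm Var}\Big(\int u\cdot j\Big)+O(|p|). \tag{4.3}$$

*(c) If $N\Phi\in2\pi\mathbb Z$, then ${\cal Z}(\Phi)/{\cal Z}(0)=1+O(e^{-cL})$. Otherwise*

$$\left|\frac{{\cal Z}(\Phi)}{{\cal Z}(0)}\right|\le\frac{C}{\sqrt L\;|1-e^{iN\Phi}|}. \tag{4.4}$$

By (4.2), the space average of any local observable has vanishing variance as $L\to\infty$. Neither parity nor spin rotation symmetry is therefore spontaneously broken. Equation (4.3) says that the coefficient $N$ of the mixed Chern-Simons term receives no correction. It is a nonperturbative form, for this model, of the Coleman-Hill theorem [13].

In the proof we drop terms of order $e^{-cL}$ from the action. This multiplies the probability density by $1+O(e^{-cL})$. Since the observables in the theorem are bounded by powers of $L$, and $|p|\ge2\pi/L$ in (b), the conclusions are unaffected.

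### 4.1 The Spinons

By (3.3) and (3.5), the weight at $A=0$ is $e^Wd\mu$, where

$$W=-\lambda\int(\partial\vec n)^2+Nw(\vec n,0),\qquad \|W\|\le C\varepsilon .$$

Let $E_a$ denote the average over the independent variables at fixed $a$. Add a source $\tau F$, where $F$ is a local sum, and write

$$e^{W+\tau F}=\prod_X\big[1+(e^{W_X+\tau F_X}-1)\big].$$

Expand the product and group the sets $X$ into families connected by overlaps. By independence, $E_ae^{W+\tau F}$ is the partition function of a gas of disjoint polymers $Y$. The activity $\rho_Y$ is the sum, over connected families with union $Y$, of $E_a\prod(e^{W_X+\tau F_X}-1)$. Summing over spanning trees of the families gives

$$\sum_{Y\ni y}e^{(M-1)|Y|}\,|\rho_Y|\le C\,\|W+\tau F\|$$

when the right side is small. The field $a$ enters $\rho_Y$ only through the smooth densities $\chi(\tilde a_b-a_b)$ and through explicit factors of $\xi_b$. The first two derivatives of $\rho_Y$ in $a$ therefore obey the same bound, with $M-2$ in place of $M-1$.

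We use the Kotecký-Preiss theorem [14] in the following form. Suppose that $\sum_{Y\ni y}e^{(1+M')|Y|}|\rho_Y|\le1$ for all $y$. Then the logarithm of the partition function is an absolutely convergent sum over clusters of overlapping polymers $Y_i$. The clusters that contain $y$, counted with the factor $e^{M'\sum|Y_i|}$, have total weight at most 1.

Apply this to a common majorant of the activities and their derivatives, rescaled so that the hypothesis just holds. Differentiating term by term, we obtain

$$-\log E_ae^{W+\tau F}=\sum_YU_Y(a,\tau),\qquad \sum_{Y\ni y}e^{|Y|}\,\|U_Y\|_{C^2}\le C\,\|W+\tau F\| . \tag{4.5}$$

The sets $Y$ are connected, and the terms are analytic in $\tau$ for $|\tau|\,\|F\|\le c$.

Each $U_Y$ is gauge invariant and depends only on the links at $Y$. The sets with $|Y|>L/4$ contribute $O(e^{-cL})$, and we drop them. Every other set lies in a box of side at most $|Y|+1$. In the axial gauge of that box, $a$ is a linear function of $f$. So $U_Y$ is a function of $f$ in the box, and the change of variables costs only a power of $|Y|$.

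At $\tau=0$, it follows that the distribution of $f$ is $e^{-S(f)}$, with

$$S(f)=\sum_PV(f_P)+U(f),\qquad |\partial_\omega^2U|\le\eta\,|\omega|^2,\qquad \eta=C\varepsilon . \tag{4.6}$$

Here $\omega$ is any closed plaquette field and $|\omega|^2=\sum_P\omega_P^2$. The function $U$ is defined for closed $f$ with arbitrary real fluxes. By property 3 it is even up to $O(e^{-cL})$, and we replace it by its even part. We take $\varepsilon_0$ so small that $\eta\le\kappa/2$. Then $S$ is uniformly convex.

Cauchy's inequality in $\tau$ gives, for the averages at fixed $a$,

$${\rm Var}(F\,|\,a)\le CL^3\|F\|^2,\qquad \big|\nabla_f\langle F\rangle_a\big|^2\le CL^3\|F\|^2 . \tag{4.7}$$

Spin rotations give $\langle\vec n\rangle_a=0$. Put sources at $x$ and at $y$. Only clusters that reach both points contribute to the mixed derivative, so $|\langle\vec n(x)\cdot\vec n(y)\rangle_a|\le Ce^{-c|x-y|}$ for every $a$. This is the first statement of (a).

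### 4.2 The Auxiliary Gauge Field

In the sector $Q=0$, the field $f$ ranges over a convex subset of the space $\cal E$ of exact plaquette fields. We need two results on convex weights [15]:

- If the Hessian of $S$ is at least $\kappa'>0$, then ${\rm Var}\,\Psi\le\langle|\nabla\Psi|^2\rangle/\kappa'$ for every $\Psi$ (Brascamp-Lieb).
- Integrating a log-concave function over some of its variables gives a log-concave function (Prékopa).

Since ${\rm Var}\,F=\langle{\rm Var}(F|a)\rangle+{\rm Var}\langle F\rangle_a$, the first result and (4.7) prove (4.2). This completes (a).

We now show that $a$ is massless. For $\omega\in\cal E$ and $(\omega,f)=\sum_P\omega_Pf_P$, we claim that

$$\frac{|\omega|^2}{\kappa R\,e^{\eta s/\kappa}+\eta}\;\le\;{\rm Var}\,(\omega,f)\;\le\;\frac{|\omega|^2}{\kappa-\eta}. \tag{4.8}$$

The upper bound is the Brascamp-Lieb inequality. For the lower bound we use Mermin's classical form of the Bogoliubov inequality [16]. Since $s\ge3$, we may integrate by parts without boundary terms:

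$$\langle(\omega,f)\,\partial_\omega S\rangle=|\omega|^2,\qquad \langle(\partial_\omega S)^2\rangle=\langle\partial_\omega^2S\rangle .$$

Also $\langle f\rangle=0$. The Schwarz inequality then gives

$${\rm Var}\,(\omega,f)\ge\frac{|\omega|^4}{\sum_P\omega_P^2\langle V''(f_P)\rangle+\eta|\omega|^2}.$$

It remains to bound $\langle V''(f_P)\rangle$, although $V''$ diverges at $\pm f_0$. By (4.6), the function $S-V(f_P)+\eta f_P^2/2$ is convex and even. By Prékopa's theorem, the density of $f_P$ is $e^{-V+\eta f_P^2/2}$ times an even log-concave function. That function decreases with $|f_P|$, whereas $V''$ increases, so omitting it can only raise the average. With (2.3) and $f_0^2/2=s/\kappa$,

$$\langle V''(f_P)\rangle\le\frac{\int V''e^{-V+\eta f^2/2}}{\int e^{-V+\eta f^2/2}}\le\kappa R\,e^{\eta s/\kappa}. \tag{4.9}$$

This proves (4.8).

### 4.3 The Meissner Effect

Insert (3.5) in (4.1), and let primes denote derivatives in $t$ at $t=0$. We find

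$$L^3K(p)=N^2\big(\langle J^2\rangle-\langle J\rangle^2\big)-N\langle w''\rangle,\qquad J=\int u\cdot j-iw' . \tag{4.10}$$

By (3.6), the last term is $O(L^3p^2)$ and $\|w'\|\le C|p|$.

Let $u_P$ be the component of $u$ normal to $P$, taken at the center of $P$. From (2.4) and (2.5),

$$2\pi\int u\cdot j=\sum_Pu_Pf_P+\sum_Pu_P(d\xi)_P+\sum_PO(|p|)\,\tilde f_P+\int v\cdot{\rm curl}\,u .$$

After a summation by parts in the second term, the last three terms are local sums of norm $O(|p|)$. In the first term we may replace $u_P$ by its orthogonal projection $\omega$ on $\cal E$. At momentum $p$, the exact fields are those polarized orthogonally to the vector with components $2\sin(p_\mu/2)$. Since $\hat e\cdot p=0$, we have $|\omega|^2=L^3(1+O(p^2))$.

Both $J$ and $\int u\cdot j$ are thus equal to $(\omega,f)/2\pi$ plus a local sum of norm $O(|p|)$. By (4.2), the real and imaginary parts of such a sum have variance $O(L^3p^2)$. By (4.8) and the Schwarz inequality, their covariance with $(\omega,f)$ is $O(L^3|p|)$. This gives (4.3), and also

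$$K(p)=\frac{N^2}{4\pi^2}\,L^{-3}\,{\rm Var}\,(\omega,f)+O(|p|).$$

Together with (4.8) this is (1.3). Part (b) follows on decreasing $\varepsilon_0$ if necessary.

### 4.4 Flux Quantization

For $q\in\mathbb R^3$, let $\omega_q$ be the field equal to $2\pi q_\mu/L^2$ on the plaquettes normal to the $\mu$ axis. It is orthogonal to $\cal E$, and $|\omega_q|^2=4\pi^2|q|^2/L$. Define

$$\Omega(q)=\int_{\cal E}df\;e^{-S(f+\omega_q)} .$$

The volume of the gauge orbits and of the holonomies is the same in every sector. For a constant potential, $w$ does not depend on $A$, and $\int A\cdot j=\Phi Q_1$. Hence

$$\frac{{\cal Z}(\Phi)}{{\cal Z}(0)}=\frac{\sum_Q\Omega(Q)\,e^{iN\Phi Q_1}}{\sum_Q\Omega(Q)}+O(e^{-cL}). \tag{4.11}$$

This proves the first statement of (c). For the second we show that $\Omega$ has width $\sqrt L$.

The function $S-\kappa|f|^2/4$ is convex. By Prékopa's theorem, both $\Omega(q)$ and $\Omega(q)e^{\kappa|\omega_q|^2/4}$ are log-concave. They are also even, so

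$$\Omega(q)\le\Omega(0)\,e^{-\pi^2\kappa|q|^2/L}. \tag{4.12}$$

For a lower bound, let $|q|\le\sqrt L$ and $\vartheta=2\pi/(f_0L^{3/2})$. The field $\omega'=\omega_q/\vartheta$ has entries of size at most $f_0$. Change variables to $f+\vartheta(\omega'-f)$, with $f\in\cal E$. The Jacobian is $(1-\vartheta)^d$, where $d=\dim{\cal E}\le2L^3$.

Along the segment from $f$ to its image, the distance $f_0-|f_P|$ stays at least $1-\vartheta$ times its initial value. By (2.3), $V''$ grows by at most a constant factor. Jensen's inequality and Taylor's formula then give

$$\log\frac{\Omega(q)}{\Omega(0)}\ge d\log(1-\vartheta)-\vartheta\,\langle\partial_{\omega'}S\rangle+\vartheta\,\langle f\cdot\nabla S\rangle-C\vartheta^2\sum_P\langle V''(f_P)\rangle .$$

The first average vanishes because $S$ is even. The second equals $d$, by integration by parts. The last sum is $O(L^3)$ by (4.9). The terms linear in $\vartheta$ cancel, and the rest is $O(\vartheta^2L^3)=O(1)$. Thus $\Omega(q)\ge c\,\Omega(0)$ for $|q|\le\sqrt L$, and the denominator of (4.11) is at least $cL^{3/2}\,\Omega(0)$.

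Multiply the numerator of (4.11) by $1-e^{iN\Phi}$ and sum by parts in $Q_1$. A log-concave sequence has a single hump, so its total variation is twice its maximum. By (4.12) the product is therefore bounded by

$$2\sum_{Q_2,Q_3}\max_{Q_1}\Omega(Q)\le CL\,\Omega(0).$$

Dividing by the denominator gives (4.4). This completes the proof of the theorem.

## 5. Discussion and Stability of the Result

The two bounds in (1.3) approach each other when $s$ is large and $\varepsilon$ is small, and they enclose the value given by the Gaussian theory (1.2). Part (c) shows that the flux quantum is exactly $2\pi/N$. The theorem thus describes a superconductor of charge $2e$ for $N=2$, and one of charge $4e$ for $N=4$.

The proof uses only the symmetries of $W$ and the smallness of its norm. It is unchanged if we add any small real local sum that respects these symmetries. Skyrme terms and interactions of exponentially decaying range are examples.

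Abanov and Wiegmann [4] argued that the Meissner effect follows whenever $\langle\vec n(x)\cdot\vec n(0)\rangle\to0$. This condition is not sufficient. Keep the same action, but freeze $a=0$ in the measure. The field $\vec n$ is still smooth and $O(3)$ symmetric, and section 4.1 still gives exponential decay of its correlations. Now, however, $J$ itself is a local sum of norm $O(|p|)$. Equations (4.7) and (4.10) give $K(p)=O(p^2)$, so the system is an insulator. Physically, $a$ is in a Higgs phase. What is needed in addition to spin disorder is the lower bound in (4.8).

For one doublet, the theorem establishes the conclusion of [2] once a Hopf term is added. There is good reason to think that this term is necessary. Without it, the determinant leaves a $\sigma$-model with $\theta=\pi$. Wang and Senthil [17] argued from an anomaly that this model has no gapped phase preserving both spin rotations and time reversal. The fully massive, symmetric spectrum of [2] would be such a phase. We quote this argument and have not used it.

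The result has the following limits.

- The cutoff is kept finite and $g$ must be large compared with it, which is the regime of smooth spin fields assumed in [4]. We say nothing about small $g$.
- Small $\lambda$ means that the bare stiffness is negative and nearly cancels the one induced by the fermions. We cover an open part of the disordered phase, and not the neighborhood of the ordering transition.
- Hedgehogs are excluded by the measure. The measure also supplies the Maxwell coefficient $\kappa$, which may however be as small as one likes.
- The electromagnetic field is external. We bound $K(p)$ as $p\to0$, but do not prove that it has a limit.
- We have not studied the charged order parameter, which in this regularization would insert a hedgehog.

## References

[1] A. Kovner and B. Rosenstein, Phys. Rev. **B42** (1990) 4748; G.W. Semenoff and N. Weiss, Phys. Lett. **B250** (1990) 117; N. Dorey and N.E. Mavromatos, Nucl. Phys. **B386** (1992) 614.

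[2] D. Sénéchal, Phys. Lett. **B297** (1992) 138.

[3] A.M.J. Schakel, Phys. Rev. **D44** (1991) 1198; P.B. Wiegmann, Prog. Theor. Phys. Suppl. **107** (1992) 243.

[4] A.G. Abanov and P.B. Wiegmann, Phys. Rev. Lett. **86** (2001) 1319, hep-th/0006157.

[5] T. Grover and T. Senthil, Phys. Rev. Lett. **100** (2008) 156804. For the hedgehog-free $O(3)$ model see O.I. Motrunich and A. Vishwanath, Phys. Rev. **B70** (2004) 075104.

[6] Y. Liu, Z. Wang, T. Sato, M. Hohenadler, C. Wang, W. Guo and F.F. Assaad, Nature Commun. **10** (2019) 2658; S. Chatterjee, M. Ippoliti and M.P. Zaletel, Phys. Rev. **B106** (2022) 035421.

[7] C. Borgs and F. Nill, J. Stat. Phys. **47** (1987) 877.

[8] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139** (1991) 395; S. Fabbri and L. Goller, arXiv:2606.13075.

[9] G. 't Hooft, Phys. Lett. **B349** (1995) 491.

[10] T. Jaroszewicz, Phys. Lett. **B146** (1984) 337; A.G. Abanov and P.B. Wiegmann, Nucl. Phys. **B570** (2000) 685, hep-th/9911025.

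[11] D.S. Freed, Z. Komargodski and N. Seiberg, Commun. Math. Phys. **362** (2018) 167.

[12] R.T. Seeley, Proc. Symp. Pure Math. **10** (1967) 288; M.A. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer (Berlin) 2001.

[13] S. Coleman and B. Hill, Phys. Lett. **B159** (1985) 184.

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491; S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press (Cambridge) 2017, chapter 5.

[15] H.J. Brascamp and E.H. Lieb, J. Funct. Anal. **22** (1976) 366; A. Prékopa, Acta Sci. Math. (Szeged) **34** (1973) 335.

[16] N.D. Mermin, J. Math. Phys. **8** (1967) 1061.

[17] C. Wang and T. Senthil, Phys. Rev. **B89** (2014) 195124.
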